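\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\renewcommand\div{\operatorname{div}}
\newcommand{\ur}{\underline{r}}
\newcommand{\vs}{\varsigma}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Moving monotonicity in large spherical balls]{Moving monotonicity and the prescribed point problem in large spherical balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a moving monotonicity formula for minimal submanifolds of the sphere which remains valid in balls that are almost hemispheres. It gives the sharp area bound for $k$-dimensional minimal submanifolds through a prescribed point, in every codimension, in all balls of radius at most $R_k$, where $\frac{\pi}{2}-R_k\sim\sqrt{(\log k)/k}$. We also construct stationary varifolds which show that the range of the formula, measured by the radius of the extremal disk, is asymptotically optimal.
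\end{abstract}
\maketitle

\section{Introduction}

In two papers \cite{NZ1,NZ2}, Naff and Zhu took up the prescribed point problem in space forms: how small can a minimal submanifold of a geodesic ball be, if it must pass through a given point? The Euclidean answer was conjectured by Alexander, Hoffman and Osserman \cite{AHO74,AO75} and proved by Brendle and Hung \cite{BH17}. Zhu \cite{Zhu18} then derived it from a moving-centre monotonicity formula. Naff and Zhu settled the hyperbolic case. In the sphere they obtained the sharp bound only when the ball lies well inside the hemisphere centred at the prescribed point, and they identified an obstruction to going further. In this note we get past that obstruction, and we locate the point at which monotonicity itself breaks down.

Let $B_R\subset\Sph^n$ be a geodesic ball with centre $o$ and radius $R<\frac\pi2$, and let $y\in B_R$. The expected minimiser is a totally geodesic $k$-disk $\Sigma_0$ whose closest point to $o$ is $y$. We call such a disk \emph{orthogonal}. Its radius $\ur=\ur(y)\le R$ is given by
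\[
\cos\ur=\frac{\cos R}{\cos d(o,y)}.
\]
For $k\geq3$, let $R_k$ be the smallest positive solution of
\begin{equation}\label{eq:Rk}
4k\cos R_k\,\sin^{k-2}R_k=1 .
\end{equation}
Taking logarithms gives $k\cos^2R_k=\log k+\log\log k+O(1)$, so $R_k\to\frac\pi2$. Let $R_2>0$ be the absolute constant of Proposition \ref{prop:surfaces}.

\begin{theorem}\label{thm:main}
Let $2\le k<n$, and let $\Sigma\subset\overline{B}_R$ be a compact $k$-dimensional minimal submanifold with $\pr\Sigma\subset\pr B_R$ which passes through $y\in B_R$. Suppose that $R\le R_k$, or more generally that $k\ge3$ and $\ur(y)\le R_k$. Then
\[
|\Sigma|\ \geq\ |B^k_{\ur(y)}|,
\]
with equality if and only if $\Sigma$ is an orthogonal disk through $y$.

In particular, for each $R<\frac\pi2$ the sharp estimate holds at every point of $B_R$, and in every codimension, once $k$ is large enough.
\end{theorem}

For $k\geq2$, the main spherical results of \cite{NZ1,NZ2} assume that
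\begin{equation}\label{eq:NZ}
\cos\big(R+d(o,y)\big)\ge\sqrt{2/k}.
\end{equation}
This excludes surfaces, and in no dimension does it cover all points of a ball of radius at least $\frac\pi4$. By comparison, $R_k>\frac\pi4$ for $k\ge13$, and $R_{100}>70^\circ$. (For small $k$, neither range contains the other.) In $\mathbb{R}^n$ the estimate also follows from the sharp isoperimetric inequality for minimal submanifolds. That inequality is due to Brendle \cite{Br21} in codimension at most two, and was recently extended to codimension four by Han and Xu \cite{HX}. The recent sharp inequalities in arbitrary codimension \cite{CM,XZ} are $L^p$-Sobolev inequalities with $p\ge2$, and do not include the isoperimetric case.

For $k\geq 3$, Theorem \ref{thm:main} comes from a new monotonicity formula. Write $r=d(y,\cdot)$ and $A(t)=\int_0^t\sin^{k-1}$. On $\{r<\frac\pi2\}$ define
\[
h=\frac{\cos d(o,\cdot)}{\cos d(o,y)\,\cos r},\qquad \ell(h)=A(\ur)+(h-1)\cos\ur\,\sin^{k-2}\ur .
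\]
For $0<t\le1$ set $E_t=\{\cos r>k^{-1/2},\ A(r)<t\ell(h)\}$, and let $\vs_t=A^{-1}(t\ell(h))$. We write $\Theta(\Sigma,y)$ for the density of $\Sigma$ at $y$.

\begin{theorem}\label{thm:mono}
Let $k\ge3$ and $\ur(y)\le R_k$. Let $\Sigma$ be a stationary $k$-varifold in $B_R$, and suppose that $y$ is a closest point of $\Sigma$ to $o$. Then
\[
Q(t):=\frac{1}{|\Sigma_0\cap E_t|}\int_{\Sigma\cap E_t}\Big(|\nabla^\top r|^2-\frac{\cos^2r}{\cos^2\vs_t}\,|\nabla^\top\vs_t|^2\Big)
\]
is monotone increasing for $t\in(0,1]$, and $Q(t)\to\Theta(\Sigma,y)$ as $t\to0$. It is constant if and only if $\nabla^\perp r=0$ almost everywhere on $\Sigma\cap E_1$. Consequently
\begin{equation}\label{eq:density}
|\Sigma|\ \ge\ \Theta(\Sigma,y)\,|B^k_{\ur(y)}| .
\end{equation}
\end{theorem}

We do not solve the spherical problem in full. The case in which the extremal disk has radius larger than $R_k$ is not treated here, nor is the case of surfaces in balls of radius larger than $R_2$. However, the vector fields and monotonicity formulae of \cite{BH17,Zhu18,NZ1,NZ2} and of this note all apply to stationary varifolds, and all prove the density form \eqref{eq:density} of the estimate. Our last result shows that this form is false in general.

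\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $\rho\in(0,\frac\pi2)$. There are a ball $B_R\subset\Sph^{k+1}$ with $R<\frac\pi2$, a point $y\in B_R$ with $\ur(y)=\rho$, and a stationary integral $k$-varifold $\Sigma$ in $B_R$, such that
\[
|\Sigma|<\Theta(\Sigma,y)\,|B^k_\rho| .
\]
Moreover, $y$ can be taken to be a closest point of $\Sigma$ to $o$ if either
\[
\text{\rm(a)}\ \ k\cos^2\rho<2,\qquad\text{or}\qquad\text{\rm(b)}\ \ \sin^{k-2}\rho\ge\frac{11}{\sqrt{k-1}} .
\]
\end{theorem}

Thus the closest point hypothesis in Theorem \ref{thm:mono} cannot be dropped, and the restriction on $\ur$ is asymptotically sharp. For large $k$, the bound \eqref{eq:density} at a closest point is true when $k\cos^2\ur\ge\log k+\log\log k+C$, and it can fail when $k\cos^2\ur\le\log k-5$. The examples have high multiplicity at $y$, so they do not contradict the conjectured bound $|\Sigma|\ge|B^k_{\ur}|$. They show that a proof of that bound in the whole hemisphere must use the density at points other than $y$. We also observe (Proposition \ref{prop:clifford}) that the unweighted area ratio is not monotone in the sphere, which answers a question raised in \cite{NZ2}.

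Our vector field has the same form as the one introduced in \cite{NZ1}, and it is the choice of sets that is new. In our notation, the sets used in \cite{NZ2} are $\{A(r)<t\Phi(h)\}$, for the unique function $\Phi$ that makes their boundary at $t=1$ agree with $\pr B_R$. Two things can go wrong:
\begin{enumerate}
\item the divergence inequality requires $\Phi$ to be convex, and it is concave for large $h$;
\item the vector field is singular on $\{r=\frac\pi2\}$, which meets $B_R$ once $R+d(o,y)>\frac\pi2$.
\end{enumerate}
We do not try to exhaust the ball. We replace $\Phi$ by its tangent line $\ell$ at $h=1$, which turns the divergence inequality into an identity. The price is that $\{A(r)<\ell(h)\}$ in general leaves $B_R$. But if $y$ is a closest point of $\Sigma$ to $o$, then $h\le1/\cos r$ on $\Sigma$. This bound closes off $\Sigma\cap E_1$ before it can either leave the ball or approach $\{r=\frac\pi2\}$.

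\section{Preliminaries}

Throughout, $2\le k<n$ and $R<\frac\pi2$. We view $\Sph^n$ as the unit sphere of $\mathbb{R}^{n+1}$. Fix $y\in B_R$ and put
\[
s=d(o,y),\qquad r=d(y,\cdot),\qquad r_o=d(o,\cdot),\qquad \tau=\cos\ur=\frac{\cos R}{\cos s}.
\]
(In \cite{NZ1,NZ2} our $r$ is called $r_y$.) The area of a totally geodesic disk of radius $t$ is $|B^k_t|=|\Sph^{k-1}|A(t)$. Let $B$ be a function on $(0,\frac\pi2)$ with
\[
B'(t)=\frac1{\cos^2t\,A'(t)} .
\]

Unless otherwise stated, $\Sigma$ is a $k$-varifold of finite mass $|\Sigma|$ which is stationary in $B_R$. We use the same letter for the closure of its support in $\overline B_R$. Given a $k$-plane $S$, the symbols $\top$ and $\perp$ denote components tangent and normal to $S$, and $\div_SX$ is the trace of $\nabla X$ on $S$. In an integral over $\Sigma$, the plane $S$ is the plane of the varifold.

\subsection{The function $h$}
Write $o=\cos s\,y+\sin s\,e$, where $e\perp y$ is a unit vector. On $\{r<\frac\pi2\}$ we have
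\[
h(x)=\frac{\cos r_o}{\cos s\,\cos r}=1+\tan s\,\frac{\langle x,e\rangle}{\langle x,y\rangle}.
\]
In particular $h=1$ on every orthogonal disk through $y$, and $|h-1|\le\tan s\tan r$. Directly from the definition,
\begin{equation}\label{eq:h}
x\in B_R\iff h\cos r>\tau,\qquad\qquad r_o\ge s\iff h\cos r\le1 .
\end{equation}
The vector field
\[
K:=\cos^2r\,\nabla h=\tan s\,\big(\langle x,y\rangle e-\langle x,e\rangle y\big)
\]
generates a rotation. Since $\nabla r=(\cos r\,x-y)/\sin r$, it satisfies
\begin{equation}\label{eq:K}
\div_SK=0,\qquad |K|\le\tan s,\qquad\langle K,\nabla r\rangle=(h-1)\cot r .
\end{equation}

\section{Fixed-centre monotonicity}

We recall the classical computation; see for instance \cite[Proposition 3.1]{NZ2}. For any $k$-plane $S$,
\begin{equation}\label{eq:radial}
\begin{aligned}
\div_S\frac{\nabla r}{A'(r)}&=\frac{k\cot r}{A'(r)}|\nabla^\perp r|^2,\\
\div_S\frac{A(r)\nabla r}{A'(r)}&=|\nabla^\top r|^2+\frac{kA(r)\cot r}{A'(r)}|\nabla^\perp r|^2 .
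\end{aligned}
\end{equation}
These identities give the weighted monotonicity formula of Gulliver and Scott \cite{GS87}. They also give the standard facts (cf.\ \cite{Si83}) that the density $\Theta=\Theta(\Sigma,y)$ exists and is finite, and that
\begin{equation}\label{eq:theta}
\lim_{t\to0}\frac{|\Sigma\cap\{r<t\}|}{|B^k_t|}=\lim_{t\to0}\frac1{|B^k_t|}\int_{\Sigma\cap\{r<t\}}|\nabla^\top r|^2=\Theta .
\end{equation}
The weight in the Gulliver--Scott formula cannot be removed.

\begin{proposition}\label{prop:clifford}
There is a smooth minimal surface $\Sigma\subset\Sph^3$ for which $|\Sigma\cap B_t|/|B^2_t|$ is strictly decreasing on an interval $(t_0,\frac\pi2)$.
\end{proposition}

\begin{proof}
Take the Clifford torus $\{x_1^2+x_2^2=\frac12\}$ and $o=(1,0,0,0)$. For $z=\cos t\in[0,2^{-1/2}]$, the ratio equals $\arccos(\sqrt2z)/(1-z)$. Its derivative with respect to $z$ at $z=0$ is $\frac\pi2-\sqrt2>0$.
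\end{proof}

We will use the divergence theorem in the following form.

\begin{lemma}\label{lem:div}
Let $U\ni y$ be open, and let $\phi\in C^1(U)$ with $\phi(y)>0$. Suppose that $\Sigma\cap\{\phi\ge0\}$ is a compact subset of $U$, and that $\Sigma\cap\{\phi>0\}\subset B_R$. Let $X$ be a $C^1$ vector field on $U\setminus\{y\}$ such that, on $\Sigma\cap\{\phi>0\}$:
\begin{enumerate}
\item $|X|\le C\phi$ near $\{\phi=0\}$;
\item $\div_SX\le C(1+|\log r|)$ for all $k$-planes $S$;
\item $r^{k-1}X+a\nabla r\to0$ as $r\to0$, for some constant $a$.
\end{enumerate}
Then $\div_SX$ is integrable on $\Sigma\cap\{\phi>0\}$, and
\[
\int_{\Sigma\cap\{\phi>0\}}\div_SX=a\,\Theta\,|\Sph^{k-1}| .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The support of $\zeta(\phi/\delta)\zeta(r/\epsilon)X$ meets $\Sigma$ in a compact subset of $(U\cap B_R)\setminus\{y\}$. So the integral of its divergence over $\Sigma$ is zero.

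By (1), the term in which $\zeta(\phi/\delta)$ is differentiated is bounded by $C|\Sigma\cap\{0<\phi\le2\delta\}|$, which tends to $0$ with $\delta$. By (3) and \eqref{eq:theta}, the term in which $\zeta(r/\epsilon)$ is differentiated is
\[
-a\int_\Sigma r^{1-k}\epsilon^{-1}\zeta'(r/\epsilon)|\nabla^\top r|^2+o(1)=-a\,\Theta\,|\Sph^{k-1}|+o(1)
\]
as $\epsilon\to0$. Finally, $|\log r|$ is integrable by \eqref{eq:theta}. So (2) and monotone convergence let us pass to the limit in the remaining term.
\end{proof}

\section{The moving-centre monotonicity formula}

We begin with the vector field of \cite{NZ1}, written for an arbitrary profile $g$.

\begin{lemma}\label{lem:field}
Let $g$ be a smooth function of one variable. On the set where $0<r<\frac\pi2$ and $0<g(h)<A(\frac\pi2)$, define $\vs$ by $A(\vs)=g(h)$, and let
\[
W=\frac{A(r)-A(\vs)}{A'(r)}\nabla r+\big(B(r)-B(\vs)\big)\,g'(h)\,K .
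\]
Then for every $k$-plane $S$,
\begin{equation}\label{eq:divW}
\begin{aligned}
\div_SW={}&|\nabla^\top r|^2-k\cot r\,\frac{A(\vs)-A(r)}{A'(r)}|\nabla^\perp r|^2-\frac{\cos^2r}{\cos^2\vs}|\nabla^\top\vs|^2\\
&-\big(B(\vs)-B(r)\big)\,g''(h)\cos^2r\,|\nabla^\top h|^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, the divergence of the first summand of $W$ consists of the first two terms of \eqref{eq:divW}, together with $-\frac{A'(\vs)}{A'(r)}\langle\nabla^\top\vs,\nabla^\top r\rangle$. For the second summand we use $\div_SK=0$ and $g'(h)K=\cos^2r\,A'(\vs)\nabla\vs$. Differentiating $B(r)$ gives $\frac{A'(\vs)}{A'(r)}\langle\nabla^\top r,\nabla^\top\vs\rangle$, which cancels the previous cross term. Differentiating $B(\vs)$ and $g'(h)$ gives the last two terms of \eqref{eq:divW}.
\end{proof}

For the rest of this section, $k\ge3$.

\begin{definition}
For $z\in[0,1]$ let
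\[
\mathcal A(z)=A(\arccos z)=\int_z^1(1-t^2)^{\frac{k-2}2}dt .
\]
Set $\Phi(h)=\mathcal A(\tau/h)$ for $h>\tau$, and $\Phi(h)=0$ for $h\le\tau$. By \eqref{eq:h},
\begin{equation}\label{eq:ball}
B_R\cap\{r<\tfrac\pi2\}=\{r<\tfrac\pi2,\ A(r)<\Phi(h)\}.
\end{equation}
The function $\ell$ of the introduction is the tangent line to $\Phi$ at $h=1$:
\[
\ell(h)=\mathcal A(\tau)+\lambda(h-1),\qquad\lambda=\tau(1-\tau^2)^{\frac{k-2}2}.
\]
\end{definition}

The function $t\mapsto\cos t\,\sin^{k-2}t$ increases from $0$ until $\cos^2t=\frac1{k-1}$. At that point it is at least $(e(k-1))^{-1/2}$, where $e$ is Euler's number, and so exceeds $\frac1{4k}$. Hence $R_k$ is well defined by \eqref{eq:Rk}, and $\ur\le R_k$ implies
\begin{equation}\label{eq:hyp}
\tau^2>\frac1{k-1},\qquad\lambda\le\frac1{4k}.
\end{equation}

\begin{lemma}\label{lem:line}
If $\ur\le R_k$, then $\ell(\sqrt k)<\mathcal A(1/\sqrt k)$, and $\ell\le\Phi$ on $(-\infty,\sqrt k]$.
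\end{lemma}

\begin{proof}
By \eqref{eq:hyp},
\[
\mathcal A(\tau)\le\frac1\tau\int_\tau^1t(1-t^2)^{\frac{k-2}2}dt=\frac{1-\tau^2}{k\tau^2}\,\lambda\le\lambda ,
\]
and so $\ell(\sqrt k)\le\lambda\sqrt k\le\frac1{4\sqrt k}$. On the other hand, the function
\[
M(t)=\frac{t(1-t^2)^{k/2}}{1+(k-1)t^2}
\]
satisfies $M(1)=0$ and
\[
-M'(t)=(1-t^2)^{\frac{k-2}2}\Big(1-\frac{2(1-t^2)}{(1+(k-1)t^2)^2}\Big)\le(1-t^2)^{\frac{k-2}2}.
\]
Hence $\mathcal A\ge M$. Since $(1-\frac1k)^{k/2}\ge(\frac23)^{3/2}>\frac12$, we obtain $\mathcal A(1/\sqrt k)>\frac1{4\sqrt k}$. This proves the first claim. As $\mathcal A$ is decreasing, it also gives $\ell(\sqrt k)<\Phi(\sqrt k)$.

For $h>\tau$ and $z=\tau/h$, we have $\Phi'(h)=\tau^{-1}z^2(1-z^2)^{\frac{k-2}2}$. So $\Phi$ is convex on $(-\infty,h_0]$ and concave on $[h_0,\infty)$, where $h_0=\tau\sqrt{k/2}<\sqrt k$. If $h_0\le1$, concavity would give $\Phi(\sqrt k)\le\ell(\sqrt k)$, which is false. Hence $h_0>1$, and $\ell\le\Phi$ on $(-\infty,h_0]$ by convexity. On $[h_0,\sqrt k]$ the function $\Phi-\ell$ is concave and is nonnegative at both endpoints, so it is nonnegative throughout.
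\end{proof}

The next lemma is the only place where the closest point hypothesis is used.

\begin{lemma}\label{lem:closed}
Suppose that $\ur\le R_k$, and that $r_o\ge s$ on $\Sigma$. For $0<t\le1$ let
\[
U=\{\cos r>k^{-1/2},\ \ 0<t\ell(h)<\mathcal A(k^{-1/2})\},\qquad\phi=t\ell(h)-A(r)\ \text{ on }U.
\]
Then $\Sigma\cap\{\phi\ge0\}$ is a compact subset of $U$, and $\Sigma\cap\{\phi>0\}=\Sigma\cap E_t\subset B_R$.
\end{lemma}

\begin{proof}
Consider the compact set
\[
C=\{x\in\Sigma:\ \cos r\ge k^{-1/2},\ A(r)\le t\ell(h)\}.
\]
At a point of $C$, \eqref{eq:h} gives $h\le1/\cos r\le\sqrt k$. Since $\ell$ is increasing, Lemma \ref{lem:line} yields
\[
A(r)\le t\ell(h)\le\ell(\sqrt k)<\mathcal A(k^{-1/2}).
\]
In particular $\cos r>k^{-1/2}$. We also have $\ell(h)>0$: this is clear if $r>0$, and $\ell(h(y))=A(\ur)$. So $C\subset U$, and therefore $C=\Sigma\cap\{\phi\ge0\}$. It follows that $\Sigma\cap\{\phi>0\}=\Sigma\cap E_t$. At a point of this set, $A(r)<\ell(h)\le\Phi(h)$ by Lemma \ref{lem:line}, so the point lies in $B_R$ by \eqref{eq:ball}.
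\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
On $\Sigma_0$ we have $\ell(h)=A(\ur)$, and $\cos\ur>k^{-1/2}$ by \eqref{eq:hyp}. So $|\Sigma_0\cap E_t|=t|B^k_{\ur}|$.

Let $W$ be the field of Lemma \ref{lem:field} with $g=t\ell$, so that $\vs=\vs_t$. We apply Lemma \ref{lem:div}, with $U$ and $\phi$ as in Lemma \ref{lem:closed}. On the compact set $\Sigma\cap\{\phi\ge0\}$, the function $\vs_t$ takes values in a compact subset of $(0,\frac\pi2)$. Both summands of $W$ vanish where $r=\vs_t$, so condition (1) holds. Since $g''=0$, the last term of \eqref{eq:divW} is absent and $\div_SW\le1$, which gives (2). Finally, $r^{k-1}B(r)\to0$ as $r\to0$, so (3) holds with $a=tA(\ur)$. We obtain
\begin{multline*}
\int_{\Sigma\cap E_t}\Big(|\nabla^\top r|^2-\frac{\cos^2r}{\cos^2\vs_t}|\nabla^\top\vs_t|^2\Big)\\
=t\,\Theta\,|B^k_{\ur}|+k\int_{\Sigma\cap E_t}\frac{\cot r}{A'(r)}\big(t\ell(h)-A(r)\big)|\nabla^\perp r|^2 .
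\end{multline*}
Dividing by $t|B^k_{\ur}|$ gives the exact formula
\begin{equation}\label{eq:exact}
Q(t)=\Theta+\frac k{|B^k_{\ur}|}\int_{\Sigma\cap E_1}\frac{\cot r}{A'(r)}\Big(\ell(h)-\frac{A(r)}t\Big)_+|\nabla^\perp r|^2 .
\end{equation}
The integrand is nonnegative and increasing in $t$, and it is integrable at $t=1$. As $t\to0$ it tends to zero at every point other than $y$. So $Q$ is increasing, and $Q(t)\to\Theta$ as $t\to0$. Moreover, $Q(1)=\Theta$ if and only if $\nabla^\perp r=0$ almost everywhere on $\Sigma\cap E_1$. The integrand in the definition of $Q$ is at most $1$, so
\[
|\Sigma|\ge Q(1)\,|B^k_{\ur}|\ge\Theta\,|B^k_{\ur}| .\qedhere
\]
\end{proof}

\begin{remark}
We have not optimised $R_k$. The proof works with $k^{-1/2}$ replaced by any $d\in(0,\tau)$ such that $\ell(1/d)<\mathcal A(d)$. No such $d$ exists when $k\tau^2<2$, in agreement with Theorem \ref{thm:sharp}(a).
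\end{remark}

\section{Surfaces, and the area estimate}

When $k=2$, the function $\Phi(h)=1-\tau/h$ is concave on $h>\tau$, so the tangent line is of no use. We therefore keep the profile $\Phi$. In a small ball the resulting error is positive only very close to $y$, and a second vector field absorbs it.

\begin{proposition}\label{prop:surfaces}
There is an absolute constant $R_2>0$ such that, if $k=2$ and $R\le R_2$, then for every $y\in B_R$,
\[
|\Sigma|\ge\Theta(\Sigma,y)\,|B^2_{\ur}|+\frac12\int_\Sigma|\nabla^\perp r|^2 .
\]
\end{proposition}

\begin{proof}
Each of the elementary inequalities below holds once $R$ is smaller than an absolute constant. Put $\sigma=\tan s\le\tan R$, and write $m=\cos^2r\,|\nabla^\top h|^2$. Recall that $A(t)=1-\cos t$.

Let $W$ be the field of Lemma \ref{lem:field} with $g(h)=1-\tau/h$, so that
\[
\cos\vs=\frac\tau h=\frac{\cos R\cos r}{\cos r_o}.
\]
On $\overline B_R$ we have $r\le2R$, and hence $\cos\vs\ge\cos R\cos2R\ge\cos3R$. Thus $r\le\vs\le3R$ and $\vs>0$, with $\vs=r$ precisely on $\pr B_R$. Since $|h-1|\le\sigma\tan r$, we also have $\frac12\le h^2\le2$ and
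\[
\vs^2\le3(1-\cos\vs)=\frac{3(h-\tau)}h\le3\ur^2+r .
\]
Now $g'=\cos\vs/h$ and $g''=-2\cos\vs/h^2$, so \eqref{eq:divW} gives
\[
\div_SW\le1-|\nabla^\perp r|^2+\frac m{h^2}\Big(2\big(B(\vs)-B(r)\big)-\frac1{\sin^2\vs}\Big).
\]
Let $r_1=\ur^2$ and $r_*=\max(r,r_1)$, and put $b=B(r_*)-B(r)\ge0$. Then $\vs^2\le4r_*$. As $B'(t)\le2/t$ on $(0,3R]$, it follows that $B(\vs)-B(r_*)\le2\log(4/\vs)$. Since $\vs\le3R$ is small, $4\log(4/\vs)-\vs^{-2}\le-32$. We conclude that
\begin{equation}\label{eq:W2}
\div_SW\le1-|\nabla^\perp r|^2+(4b-16)\,m\qquad\text{on }B_R\setminus\{y\}.
\end{equation}

Note that $b=0$ where $r\ge r_1$. The set $\{r\le r_1\}$ is contained in $B_R$, because on it
\[
h\cos r\ge1-\tfrac12r_1^2-\sigma r_1>1-\tfrac13\ur^2\ge\tau .
\]
Define
\[
\chi(r)=\int_r^{r_1}\Big(1-\frac{A(t)}{A(r_1)}\Big)B'(t)\,dt,\qquad Y=\tfrac12(h-1)^2\cos^2r\,\nabla\chi-\chi\,(h-1)K .
\]
Since $\int_0^{r_1}AB'\le A(r_1)$, we have $\chi\ge b-1$ for $r\le r_1$. Moreover,
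\[
\cos^2r\,\nabla\chi=\frac{A(r)-A(r_1)}{A(r_1)A'(r)}\nabla r ,
\]
and by \eqref{eq:radial} this field has divergence at most $1/A(r_1)$ for $r\le r_1$. The cross terms in $\div_SY$ cancel, so
\[
\div_SY\le\frac{(h-1)^2}{2A(r_1)}-\chi\,m\qquad\text{for }0<r\le r_1 .
\]
By \eqref{eq:K}, $|h-1|\cot r\le|K^\top|+\sigma|\nabla^\perp r|$, and $|K^\top|^2\le m$. Together with $\tan^2r_1\le3A(r_1)$, this yields
\begin{equation}\label{eq:Y2}
\div_SY\le(4-b)\,m+3\sigma^2|\nabla^\perp r|^2\qquad\text{for }0<r\le r_1 .
\end{equation}

Apply Lemma \ref{lem:div} to $W$, with $\phi=A(\vs)-A(r)$ and $a=A(\ur)$. Apply it also to $Y$, with $\phi=A(r_1)-A(r)$ and $a=0$. By \eqref{eq:W2} and \eqref{eq:Y2},
\[
\Theta\,|B^2_{\ur}|=\int_\Sigma\div_SW+4\int_{\Sigma\cap\{r<r_1\}}\div_SY\le\int_\Sigma\big(1-(1-12\sigma^2)|\nabla^\perp r|^2\big).
\]
This proves the claim, since $12\sigma^2\le\frac12$.
\end{proof}

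\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y'$ be a closest point of $\Sigma$ to $o$, and put $s'=d(o,y')\le s$. Define $R'\le R$ by $\cos R'=\tau\cos s'$. In the ball $B_{R'}$, the orthogonal disk through $y'$ has radius exactly $\ur(y)$. Apply Theorem \ref{thm:mono} (if $k\ge3$) or Proposition \ref{prop:surfaces} (if $k=2$) to $\Sigma\cap B_{R'}$ at the point $y'$. Since $\Theta(\Sigma,y')\ge1$,
\[
|\Sigma|\ge|\Sigma\cap B_{R'}|\ge|B^k_{\ur(y)}| .
\]

Suppose that equality holds. As $\Delta_\Sigma\cos r_o=-k\cos r_o<0$, no component of $\Sigma$ is closed. So $\Sigma$ reaches $\pr B_R$, and equality forces $R'=R$. Thus $y$ is itself a closest point, and we may take $y'=y$. Equality in \eqref{eq:density}, or in Proposition \ref{prop:surfaces}, then gives $\nabla^\perp r=0$ near $y$. Hence $\Sigma$ is totally geodesic near $y$. By analyticity, the component through $y$ is a totally geodesic disk with boundary on $\pr B_R$. It is orthogonal because $y$ is its closest point to $o$. This disk already has area $|B^k_{\ur(y)}|$, so it is all of $\Sigma$.
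\end{proof}

\section{The limits of monotonicity}

We now prove Theorem \ref{thm:sharp}. The examples consist of a disk which forks, at a fixed radius, into two nearly parallel sheets. We place $y$ close to the equator of $o$. A small vertical displacement then changes the area at leading order, through a nonlinear function of the displacement, while the cost of the fork is negligible.

\subsection{The linearised problem}
Put $\tau=\cos\rho$ and fix $t_0\in(0,\rho)$. The radial Jacobi equation of a great $k$-sphere is
\begin{equation}\label{eq:jacobi}
(\sin^{k-1}t\;U')'+k\sin^{k-1}t\;U=0,\qquad0<t<\pi .
\end{equation}
One solution is $\cos t$. Let $Z$ be the solution which equals $\cos t\,(B(t)-B(t_0))$ for $t<\frac\pi2$. For $\beta\in\mathbb{R}$, let $U_\beta=\cos t+\beta Z$. Then
\begin{equation}\label{eq:wronski}
\sin^{k-1}t\,\big(Z'\cos t+Z\sin t\big)=1 .
\end{equation}

Let $L(\beta)$ be the first $t>t_0$ at which $U_\beta=\tau$. This exists and is less than $\pi$. Indeed, if $\beta\le0$ then $U_\beta(\rho)\le\tau$. If $\beta>0$, then \eqref{eq:wronski} shows that $Z/\cos t\to+\infty$ as $t\to\pi$, so $U_\beta\to-\infty$. By \eqref{eq:jacobi}, every critical point at which $U_\beta>0$ is a strict local maximum. Hence $U_\beta'(L(\beta))<0$, and $L$ is smooth. Set
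\[
\Psi(\beta)=A(L(\beta)).
\]
Differentiating $U_\beta(L(\beta))=\tau$ twice and using \eqref{eq:wronski}, we find
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(0)&=A(\rho),\qquad\Psi'(0)=Z(\rho)\sin^{k-2}\rho,\\
\Psi''(0)&=\frac{Z(\rho)^2\sin^{k-4}\rho}{\cos\rho}\Big(k\cos^2\rho-2+\frac2{Z(\rho)\sin^{k-2}\rho}\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:linear}
There are $t_0\in(0,\rho)$ and $\beta>0$ such that
\begin{equation}\label{eq:below}
\Psi(\beta)<\Psi(0)+\beta\Psi'(0).
\end{equation}
Under either hypothesis (a) or (b) of Theorem \ref{thm:sharp}, we may also arrange that $U_\beta<1$ on $[t_0,L(\beta)]$.
\end{lemma}

\begin{proof}
We have $\Psi\le A(\pi)$ and $\Psi'(0)>0$. So \eqref{eq:below} holds for any $t_0$, if $\beta$ is large.

Suppose that (a) holds. Since $k\ge2$, we have $Z(\rho)\to\infty$ as $t_0\to0$. So $\Psi''(0)<0$ for small $t_0$, by \eqref{eq:Psi}. Any sufficiently small $\beta>0$ then has both of the required properties.

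Suppose that (b) holds and (a) does not. Then $k\ge122$. Also $\tau<\frac14$, since otherwise $\sin^{k-2}\rho\le\exp(-\frac{k-2}{32})<(k-1)^{-1/2}$. Choose $t_0$ with $\cos t_0=2\tau$, and put
\[
I=B(\rho)-B(t_0)=\int_\tau^{2\tau}\frac{dz}{z^2(1-z^2)^{k/2}},\qquad\beta=\frac1{4\tau I}.
\]
On $[t_0,\rho]$ we have $Z\le2\tau I$, so $U_\beta\le2\tau+\frac12<1$ there. As $\tau^2\ge2/k$, the integrand defining $I$ is increasing, and so $I\ge(\tau\sin^k\rho)^{-1}$. Therefore
\[
Z'(\rho)=-I\sin\rho+\frac1{\tau\sin^{k-1}\rho}\le0 .
\]
Hence $U_\beta'(\rho)<0$. By \eqref{eq:jacobi}, $U_\beta$ continues to decrease until $L(\beta)$, so $U_\beta<1$ on all of $[t_0,L(\beta)]$. Finally $\beta Z(\rho)=\frac14$, and (b) gives
\[
\Psi(\beta)\le A(\pi)\le\sqrt{\frac{2\pi}{k-1}}<\frac14\sin^{k-2}\rho=\beta\Psi'(0).\qedhere
\]
\end{proof}

\subsection{The varifolds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
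Take $t_0$ and $\beta$ from Lemma \ref{lem:linear}. For $\theta\in(0,1)$ put $\beta_+=\beta$ and $\beta_-=-\theta\beta/(1-\theta)$. As $\theta\to0$,
\[
\theta\Psi(\beta_+)+(1-\theta)\Psi(\beta_-)=\Psi(0)+\theta\big(\Psi(\beta)-\Psi(0)-\beta\Psi'(0)\big)+O(\theta^2).
\]
By \eqref{eq:below}, we may fix $\theta$ so that the left-hand side is less than $A(\rho)$.

Let $y,e\in\Sph^{k+1}$ be orthogonal. Consider the rotationally symmetric hypersurfaces
\[
(t,\omega)\mapsto\cos\varphi(t)\,(\cos t\,y+\sin t\,\omega)+\sin\varphi(t)\,e,\qquad\omega\in\Sph^{k-1},\quad\omega\perp y,e .
\]
The area element is $(\cos\varphi\sin t)^{k-1}(\cos^2\varphi+\varphi'^2)^{1/2}\,dt\,d\omega$. So minimality is a regular second order ODE for $\varphi$ on $(0,\pi)$. It has the solution $\varphi=0$, at which its linearisation is \eqref{eq:jacobi}.

For small $\epsilon>0$, choose angles
\[
\alpha_\pm=\big(|\beta_\pm|Z'(t_0)+o(1)\big)\,\epsilon\qquad(\epsilon\to0)
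\]
such that $\tan(\alpha_\pm/2)$ are rational. Let $\varphi_\pm$ be the solutions with $\varphi_\pm(t_0)=0$ and $\varphi_\pm'(t_0)=\pm\tan\alpha_\pm$. By smooth dependence on initial data, $\varphi_\pm/\epsilon\to\beta_\pm Z$ in $C^1$ on compact subsets of $[t_0,\pi)$.

Define $s$, $o$ and $R$ by
\[
\cot s=\epsilon,\qquad o=\cos s\,y+\sin s\,e,\qquad\cos R=\tau\cos s .
\]
Then $\ur(y)=\rho$, and $B_R=\{u>\tau\}$, where $u=\cos r_o/\cos s$. On the two sheets,
\[
u=\cos\varphi_\pm\cos t+\epsilon^{-1}\sin\varphi_\pm\ \longrightarrow\ U_{\beta_\pm}\quad\text{in }C^1 .
\]
So for small $\epsilon$, each sheet first meets $\pr B_R$ at a value of $t$ which tends to $L(\beta_\pm)$. Let $\Sigma_\pm$ be the part of the sheet between $t_0$ and this value. Let $D$ be the disk $\{\varphi=0,\ t\le t_0\}$, and set
\[
\Sigma=D+m_+\Sigma_++m_-\Sigma_-,\qquad m_\pm=\frac{\sin\alpha_\mp}{\sin(\alpha_++\alpha_-)} .
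\]
We have $m_+\cos\alpha_++m_-\cos\alpha_-=1$ and $m_+\sin\alpha_+=m_-\sin\alpha_-$. So the three weighted conormals balance along $\pr D$, and $\Sigma$ is stationary in $B_R$. It has density $1$ at $y$. As $\epsilon\to0$ we have $m_+\to\theta$ and $m_-\to1-\theta$, and hence
\[
\frac{|\Sigma|}{|\Sph^{k-1}|}\ \longrightarrow\ \theta\Psi(\beta_+)+(1-\theta)\Psi(\beta_-)<A(\rho).
\]
Thus $|\Sigma|<\Theta(\Sigma,y)|B^k_\rho|$ for small $\epsilon$. The weights $m_\pm$ are rational, so a multiple of $\Sigma$ is an integral varifold satisfying the same inequality.

Finally, suppose that (a) or (b) holds. Then $U_{\beta_+}<1$ on $[t_0,L(\beta_+)]$ by Lemma \ref{lem:linear}, while $U_{\beta_-}\le\cos t_0<1$ on $[t_0,L(\beta_-)]$. So $u<1$ on $\Sigma_\pm$ for small $\epsilon$. On $D$ we have $u=\cos t\le1=u(y)$. Hence $y$ is a closest point of $\Sigma$ to $o$.
\end{proof}

\end{document}
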